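\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\Vp{V_{\rm per}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Supp}{Supp}

\title{Periodic Schr\"odinger operators with local defects:\\
a short proof of the convergence of the supercell method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note is about the planewave supercell approximation of a periodic Schr\"odinger operator with a local defect. Canc\`es, Ehrlacher and Maday showed that its spectrum converges to the exact one, with no spectral pollution. We derive their theorem, under the same assumptions, from a single estimate: multiplication by a cut-off function intertwines the discrete and exact resolvents, up to an error that is small in operator norm. The estimate excludes spurious eigenvalues, and its adjoint shows that no part of the spectrum is missed. The proof uses neither compactness, nor the stability of the essential spectrum, nor a regularization of the potential. We also shorten the proof of their no-pollution criterion.
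\end{abstract}

\section{Introduction}

An electron in a perfect crystal is described by an operator $H^0_{\rm per}=-\Delta+\Vp$ on $L^2(\R^d)$, where $\Vp$ is periodic with respect to a lattice $\cR$. A local defect, such as an impurity or a vacancy, changes this operator into
$$
H=-\Delta+\Vp+W,\qquad W\in L^\infty(\R^d),\qquad \lim_{|x|\to\infty}W(x)=0 .
$$
No rate of decay is imposed on $W$. The defect leaves the spectral bands of $H^0_{\rm per}$ in place, but it can create eigenvalues in the gaps between them~\cite{RS}. These eigenvalues are delicate to compute. A Galerkin method on a large box with Dirichlet conditions may produce eigenvalues converging to points outside $\sigma(H)$, a phenomenon known as spectral pollution~\cite{BL,LS}.

\medskip

The supercell method imposes periodic boundary conditions instead, on a box made of $L^d$ unit cells. Canc\`es, Ehrlacher and Maday~\cite[Theorem~3.1]{CEM} showed that the spectra of its planewave discretizations converge to $\sigma(H)$. They establish the two inclusions by separate arguments. For the first, a compactly supported approximate eigenfunction is projected on the planewaves, and its residual is followed term by term. For the second, a compactness argument shows that spurious eigenfunctions would vanish locally in the limit. These functions are then cut off to form a Weyl sequence for $H^0_{\rm per}$, with the help of a smooth approximation of $\Vp$, and Weyl's theorem on the essential spectrum gives a contradiction.

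\medskip

We keep the idea of cutting off periodic functions, and add three observations. First, if the cut-off stays far from the periodic copies of the defect, then on its support the periodized defect potential is \emph{uniformly} close to $W$. The supercell operator can thus be compared with $H$ itself, and no compactness is needed. Second, the part of the residual due to the Fourier truncation is the divergence of a small vector field, however rough $\Vp$ is. Third, the resulting bound holds in operator norm, so that it passes to the adjoint and gives both inclusions.

\medskip

Section~\ref{sec:supercell} contains the complete proof of the supercell theorem. In Section~\ref{sec:criterion}, we give a shortened proof of the other theorem of~\cite{CEM}, a no-pollution criterion based on approximate spectral projectors. All references to~\cite{CEM} are to its arXiv version.

\section{Supercell method}
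\label{sec:supercell}

The setting is that of~\cite[Section~3]{CEM}. Functions are real-valued, $d\ge1$, $\cR=b\Z^d$ and $\Gamma=(-b/2,b/2]^d$. For $L\in\N^*$, the supercell is $\Gamma_L=L\Gamma$, and $W_L$ is the $L\cR$-periodic function equal to $W$ on $\Gamma_L$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\R^d)$ and $H^1(\R^d)$, and $\|\cdot\|_L$ and $\|\cdot\|_{1,L}$ for those of the spaces $L^2_{\rm per}(\Gamma_L)$ and $H^1_{\rm per}(\Gamma_L)$ of $L\cR$-periodic functions. Operator norms refer to the $L^2$ norms.

For $N\in\N^*$, let $X_{L,N}$ be the space of real trigonometric polynomials with wavevectors
$$
k\in \frac{2\pi}{bL}\Z^d,\qquad |k|\le\kappa:=\frac{2\pi N}{bL},
$$
and let $\Pi$ be the orthogonal projector of $L^2_{\rm per}(\Gamma_L)$ onto $X_{L,N}$. The discretized Hamiltonian is the self-adjoint operator on $X_{L,N}$ given by
$$
H_{L,N}u=-\Delta u+\Pi\big((\Vp+W_L)u\big).
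$$
The only assumption on the $\cR$-periodic potential is that $\Vp\in\cM_{\rm per}(\Gamma)$, which means that
$$
\|\Vp\|_{\cM_{\rm per}}:=\sup_{L\in\N^*}\ \sup_{u\in H^1_{\rm per}(\Gamma_L)\setminus\{0\}}\frac{\|\Vp u\|_L}{\|u\|_{1,L}}<\infty .
$$
With $M=\|\Vp\|_{\cM_{\rm per}}+\|W\|_{L^\infty}$, we then have, for $u\in H^1_{\rm per}(\Gamma_L)$ and $f\in H^1(\R^d)$,
\begin{equation}\label{eq:M}
\|(\Vp+W_L)u\|_L\le M\|u\|_{1,L},\qquad \|(\Vp+W)f\|\le M\|f\|_1 .
\end{equation}
The second bound follows from the first when $f\in C^\infty_{\rm c}(\R^d)$, by taking $L$ large, and extends by density. It shows that $\Vp+W$ has relative bound zero with respect to $-\Delta$, so that $H$ is self-adjoint with domain $H^2(\R^d)$ by the Kato--Rellich theorem~\cite[Theorem~X.12]{RS}.

Set $c=1+M^2/2$. From (\ref{eq:M}) and $Mst\le\frac12s^2+\frac12M^2t^2$, we get
$$
\langle (H+c)f,f\rangle\ge\tfrac12\|f\|_1^2,\qquad \langle (H_{L,N}+c)u,u\rangle_L\ge\tfrac12\|u\|_{1,L}^2
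$$
for $f\in H^2(\R^d)$ and $u\in X_{L,N}$. Hence the resolvents
$$
A=(H+c)^{-1},\qquad B=(H_{L,N}+c)^{-1}
$$
are bounded and self-adjoint, and satisfy
\begin{equation}\label{eq:res}
\|Ag\|_1\le2\|g\|,\qquad \|Bv\|_{1,L}\le2\|v\|_L .
\end{equation}

To compare them, we fix $\theta\in C^\infty_{\rm c}(\R^d)$ with $0\le\theta\le1$, $\theta=1$ on $\Gamma$ and $\Supp\theta\subset\frac32\Gamma$, and we define
$$
\chi(x)=\theta(x/L),\qquad J:X_{L,N}\to L^2(\R^d),\quad Ju=\chi u .
$$
Since $\Supp\chi\subset2\Gamma_L$, every $L\cR$-periodic function or vector field $v$ satisfies
\begin{equation}\label{eq:cell}
\|v\|_{L^2(\Supp\chi)}\le2^{d/2}\|v\|_L .
\end{equation}
As $\chi=1$ on $\Gamma_L$, we have in particular $\|u\|_L\le\|Ju\|\le2^{d/2}\|u\|_L$.

\medskip

\begin{proposition}\label{prop:main}
Let $\omega_L$ be the essential supremum of $|W|$ on $\{|x|\ge bL/4\}$. There is a constant $C$, depending only on $d$, $b$ and $M$, such that for all $L,N\in\N^*$,
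$$
\|AJ-JB\|\le C\varepsilon_{L,N},\qquad \varepsilon_{L,N}:=\frac1L+\omega_L+\frac LN .
$$
\end{proposition}

\begin{proof}
Let $u\in X_{L,N}$, and let $g_k$ be the Fourier coefficients of $(\Vp+W_L)u$. The part discarded by $\Pi$ is a divergence:
$$
(1-\Pi)\big((\Vp+W_L)u\big)=\dive F,\qquad F(x)=\sum_{|k|>\kappa}\frac{-ik}{|k|^2}\,g_k\,e^{ik\cdot x},
$$
and $\|F\|_L\le M\kappa^{-1}\|u\|_{1,L}$ by Parseval's identity and (\ref{eq:M}). Since $\chi u\in C^\infty_{\rm c}(\R^d)$, the Leibniz rule gives
\begin{equation}\label{eq:id}
(HJ-JH_{L,N})u=-\big(2\nabla\chi\cdot\nabla u+u\Delta\chi\big)+\chi(W-W_L)u+\chi\dive F .
\end{equation}
We bound the three terms on the right, using (\ref{eq:cell}) each time.
\begin{itemize}
\item As $|\nabla\chi|+|\Delta\chi|\le C/L$, the first term has $L^2$ norm at most $CL^{-1}\|u\|_{1,L}$.
\item On $\Gamma_L$, we have $W=W_L$. A point $x\in\Supp\chi\setminus\Gamma_L$ has a coordinate with $bL/2\le|x_j|\le3bL/4$, so it lies at distance at least $bL/4$ from every point of $L\cR$. Both $|W|$ and $|W_L|$ are therefore at most $\omega_L$ almost everywhere on this set, and the second term has $L^2$ norm at most $C\omega_L\|u\|_L$.
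\item For $f\in H^1(\R^d)$, an integration by parts yields
$$
|\langle\chi\dive F,f\rangle|=\Big|\int_{\R^d}F\cdot\nabla(\chi f)\Big|\le C\,\frac LN\,\|u\|_{1,L}\|f\|_1 .
$$
\end{itemize}
Altogether,
$$
|\langle(HJ-JH_{L,N})u,f\rangle|\le C\varepsilon_{L,N}\|u\|_{1,L}\|f\|_1 .
$$
Take $u=Bv$ and $f=Ag$, with $v\in X_{L,N}$ and $g\in L^2(\R^d)$. Since $A(HJ-JH_{L,N})B=JB-AJ$, the left-hand side equals $|\langle(AJ-JB)v,g\rangle|$. By (\ref{eq:res}), the right-hand side is at most $4C\varepsilon_{L,N}\|v\|_L\|g\|$.
\end{proof}

\medskip

\begin{theorem}[{\cite[Theorem~3.1]{CEM}}]\label{th:supercell}
If $\Vp\in\cM_{\rm per}(\Gamma)$, then $\sigma(H_{L,N})$ converges to $\sigma(H)$ as $L\to\infty$ and $N/L\to\infty$. That is, along any sequence of pairs $(L,N)$ with these two properties,
\begin{itemize}
\item[\rm(i)] if $\lambda_{L,N}\in\sigma(H_{L,N})$ and $\lambda_{L,N}\to\lambda\in\R$ along a subsequence, then $\lambda\in\sigma(H)$;
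\item[\rm(ii)] every $\lambda\in\sigma(H)$ is the limit of a sequence $\lambda_{L,N}\in\sigma(H_{L,N})$.
\end{itemize}
\end{theorem}

\begin{proof}
The map $\lambda\mapsto\mu=(\lambda+c)^{-1}$ sends $\sigma(H)$ onto $\sigma(A)\setminus\{0\}$ and $\sigma(H_{L,N})$ onto $\sigma(B)$, so we may work with $A$ and $B$. Recall that for a bounded self-adjoint operator $T$ and $\mu\in\R$,
\begin{equation}\label{eq:dist}
\dist(\mu,\sigma(T))=\inf_{v\ne0}\frac{\|(T-\mu)v\|}{\|v\|}.
\end{equation}
Let $E=AJ-JB$. Then $\|E\|\to0$ by Proposition~\ref{prop:main}, and for all $\mu\in\R$,
\begin{equation}\label{eq:E}
(A-\mu)J=J(B-\mu)+E,\qquad (B-\mu)J^*=J^*(A-\mu)-E^* .
\end{equation}

(i) If $Bu=\mu u$ and $\|u\|_L=1$, then $(A-\mu)Ju=Eu$ and $\|Ju\|\ge1$. Thus
\begin{equation}\label{eq:nopoll}
\forall\mu\in\sigma(B),\qquad\dist(\mu,\sigma(A))\le\|E\| .
\end{equation}
Apply this to $\mu=(\lambda_{L,N}+c)^{-1}$, noting that $\lambda_{L,N}+c\ge1/2$. In the limit, $(\lambda+c)^{-1}\in\sigma(A)$, that is, $\lambda\in\sigma(H)$.

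(ii) Let $\mu=(\lambda+c)^{-1}\in\sigma(A)$ and $\delta>0$. By (\ref{eq:dist}) and density, there is $g\in C^\infty_{\rm c}(\R^d)$ with $\|g\|=1$ and $\|(A-\mu)g\|\le\delta$. For $L$ large, $g$ is supported in the interior of $\Gamma_L$, where $\chi=1$. Then $J^*g=\Pi g_L$, where $g_L$ is the periodic extension of $g|_{\Gamma_L}$. Parseval's identity gives $\|g_L-\Pi g_L\|_L\le\kappa^{-1}\|\nabla g\|\to0$, so that $\|J^*g\|_L\to1$. By (\ref{eq:dist}) and the second identity in (\ref{eq:E}),
$$
\dist(\mu,\sigma(B))\le\frac{2^{d/2}\delta+\|E\|}{\|J^*g\|_L}\longrightarrow2^{d/2}\delta .
$$
As $\delta$ is arbitrary, there are $\mu_{L,N}\in\sigma(B)$ converging to $\mu>0$, and $\lambda_{L,N}=\mu_{L,N}^{-1}-c$ converges to $\lambda$.
\end{proof}

\medskip

\begin{remark}
The proof also bounds the pollution at finite $L$ and $N$. Let $\lambda\in\sigma(H_{L,N})$, $\mu=(\lambda+c)^{-1}$, and assume that $C\varepsilon_{L,N}\le\mu/2$. By (\ref{eq:nopoll}), there is $\nu\in\sigma(A)$ with $|\nu-\mu|\le C\varepsilon_{L,N}$, hence $\nu\ge\mu/2$. Therefore
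$$
\dist(\lambda,\sigma(H))\le|\mu^{-1}-\nu^{-1}|\le2C(\lambda+c)^2\Big(\frac1L+\omega_L+\frac LN\Big).
$$
\end{remark}

\begin{remark}
Avoiding the regularization of $\Vp$ also avoids a gap. The proof in~\cite{CEM} uses the density of smooth functions in $\cM_{\rm per}(\Gamma)$, and this density fails for $d=3$. Indeed, let $\Vp$ be the periodic extension of $|x|^{-1}$ from $\Gamma$, which is in $\cM_{\rm per}(\Gamma)$ by Hardy's inequality. For $w\in C^\infty_{\rm c}(\R^3)\setminus\{0\}$ and $w_t=t^{-1/2}w(\cdot/t)$, the norms $\|\nabla w_t\|$ and $\||x|^{-1}w_t\|$ do not depend on $t$, while $\|w_t\|\to0$ as $t\to0$. Testing on $w_t$ shows that
$$
\|\Vp-\widetilde V\|_{\cM_{\rm per}}\ge\frac{\||x|^{-1}w\|}{\|\nabla w\|}>0
$$
for every bounded periodic $\widetilde V$. The proof above covers such Coulomb potentials, and the whole of $\cM_{\rm per}(\Gamma)$.
\end{remark}

\medskip

Turning a bounded solution into an approximate eigenfunction by a slowly varying cut-off is an idea that goes back to Shnol~\cite{Shnol}, and it is used for the present problem in~\cite{CEM}. Deducing the convergence of spectra from a bound on $AJ-JB$, for an identification operator $J$ between two Hilbert spaces, is the method of Post~\cite{Post}; see also~\cite{PZ,Rosler}. Our $J$ is not quasi-unitary in his sense, and we only needed the bounds following (\ref{eq:cell}) and the limit $\|J^*g\|_L\to\|g\|$ for test functions $g$. The contribution of this note is the observation that such a bound holds for the supercell method, and that it replaces both halves of the original proof.

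Related convergence results are due to Soussi~\cite{Soussi}, for compactly supported defects in two-dimensional photonic crystals, and to Ortner and Thomas~\cite{OT}, for tight-binding models. For isolated eigenvalues, much sharper rates than ours are obtained in~\cite{CEM2}, by a longer analysis that includes numerical integration.

\section{A no-pollution criterion}
\label{sec:criterion}

We turn to~\cite[Theorem~4.1]{CEM}, which extends a criterion of Lewin and S\'er\'e~\cite{LS}. The proof below is a condensed form of the one in~\cite{CEM}, whose two test functions we merge into one.

Here we only assume that the form $a^0$ of $H^0_{\rm per}$ is continuous on $H^1(\R^d)$, and coercive on that space after adding a multiple of the $L^2$ scalar product. This holds for all the periodic potentials considered in~\cite{CEM}. Let $a=a^0+\langle W\cdot,\cdot\rangle$ be the form of $H$. Let $(\alpha,\beta)$ be a gap in $\sigma(H^0_{\rm per})$, and $P$ the spectral projector of $H^0_{\rm per}$ on $(-\infty,\alpha]$. Let $(X_n)$ be finite-dimensional subspaces of $H^1(\R^d)$ such that
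\begin{equation}\label{eq:density}
\forall f\in H^1(\R^d),\qquad\inf_{f_n\in X_n}\|f-f_n\|_1\longrightarrow0,
\end{equation}
and let $H|_{X_n}$ be the self-adjoint operator on $X_n$ defined by $a$.

\medskip

\begin{theorem}\label{th:criterion}
Assume that there are linear maps $P_n:X_n\to X_n$ such that
\begin{equation}\label{eq:Pn}
\sup_{f\in X_n\setminus\{0\}}\frac{\|(P-P_n)f\|_1}{\|f\|_1}\longrightarrow0 .
\end{equation}
Then $\big(\liminf\sigma(H|_{X_n})\big)\cap(\alpha,\beta)=\big(\limsup\sigma(H|_{X_n})\big)\cap(\alpha,\beta)=\sigma(H)\cap(\alpha,\beta)$.
\end{theorem}

\medskip

This contains~\cite[Theorem~4.1]{CEM}: assumption (A1) there implies that the projector $P_n$ leaves $X_n$ invariant, and (A2) is (\ref{eq:Pn}).

\begin{proof}
Choose $c$ such that $a+c\langle\cdot,\cdot\rangle$ is coercive. Let $A=(H+c)^{-1}$, $B=(H|_{X_n}+c)^{-1}$, and let $\Pi_n$ be the $L^2$ projector onto $X_n$. For $g\in L^2(\R^d)$, $B\Pi_ng$ is the best approximation of $Ag$ in $X_n$ for this coercive form. By (\ref{eq:density}), $B\Pi_ng\to Ag$ and $\Pi_ng\to g$ in $L^2(\R^d)$. Then (\ref{eq:dist}) gives $\dist(\mu,\sigma(B))\to0$ for each $\mu\in\sigma(A)$, that is, $\sigma(H)\subset\liminf\sigma(H|_{X_n})$.

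Conversely, let $H|_{X_n}\psi_n=\lambda_n\psi_n$ with $\|\psi_n\|=1$ and $\lambda_n\to\lambda\in(\alpha,\beta)$ along a subsequence. By coercivity, $(\psi_n)$ is bounded in $H^1(\R^d)$, and we may assume that it converges weakly there to some $\psi$. By (\ref{eq:density}), $H\psi=\lambda\psi$. By Rellich's theorem and the decay of $W$, $W\psi_n\to W\psi$ in $L^2(\R^d)$. It remains to see that $\psi\ne0$.

The isometry $S=1-2P$ is the sign of $H^0_{\rm per}-\lambda$, so that
$$
(a^0-\lambda)(\psi_n,S\psi_n)=\big\||H^0_{\rm per}-\lambda|^{1/2}\psi_n\big\|^2\ge\delta:=\min(\lambda-\alpha,\beta-\lambda)>0 .
$$
The function $\psi_n-2P_n\psi_n$ belongs to $X_n$, and differs from $S\psi_n$ by $o(1)$ in $H^1(\R^d)$. Using it as a test function, we obtain
$$
0=(a^0-\lambda)(\psi_n,S\psi_n)+\langle W\psi_n,S\psi_n\rangle+o(1)\ge\delta-\|W\psi_n\|+o(1).
$$
Hence $\|W\psi\|\ge\delta$, and $\lambda$ is an eigenvalue of $H$.
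\end{proof}

\end{document}
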